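# Wild matrix problems: rational classification and the complexity of degeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify arbitrary systems of linear mappings, over an arbitrary field, using polynomially many arithmetic operations and no eigenvalues or factorization. A canonical form then follows from the roots of a single polynomial whose degree is at most the dimension. Over $\mathbb Q$, a canonical form with rational entries is at least as hard as factoring squarefree integers. We also determine, for every quiver, the complexity of deciding whether one representation degenerates to another. The problem is in P for tame quivers. For every wild quiver it is equivalent to approximate solvability of polynomial systems of bounded degree, so it is NP-hard and at least as hard as tensor border rank.

## 1. Introduction

Sergeichuk [S2] extended Van Dooren's algorithm for matrix pencils [VD] to chains and cycles of linear mappings. He noted that rounding errors may change the computed structure. This suggests two questions about an arbitrary quiver.

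1. Can its representations be classified by an efficient elimination procedure?
2. Can one decide which structures arise from a given representation under arbitrarily small perturbations?

A connected quiver is *tame* if its graph is Dynkin or Euclidean, and *wild* otherwise. A representation defines a tuple $X=(X_1,\dots,X_m)\in M_n(k)^m$, consisting of the arrows and the vertex projections acting on the total space. Isomorphism becomes simultaneous similarity, so for the first question we work with tuples.

### Previous results

Whether two given tuples are similar can be decided in polynomial time [CIK, BL]. So can whether their orbit closures intersect [FS, DM]. A classification requires more, namely a label for each class that is computed from any one member.

- Belitskii's algorithm [Be, S1] gives canonical forms over algebraically closed fields. It solves successive eigenvalue problems, each depending on the earlier eigenvalues. Qiao and Sun [QS] note that its complexity has not been established, and point to the degrees of the resulting field extensions.
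- Bongartz and Friedland [BF], continuing [Fr], give complete invariants over any field. These are echelon forms of matrices of exponential size. Ranks of linear pencils give an infinite separating family [DKMV].
- Qiao and Sun [QS] compute canonical forms over finite fields in Las Vegas polynomial time, using polynomial factorization. A deterministic factorization algorithm over prime fields has since been announced [O]. We do not use it.

For the second question, say that $M$ *degenerates* to $N$ if $N$ lies in the closure of the isomorphism class of $M$ over $\mathbb C$. For tame quivers, Bongartz characterized degeneration by rank inequalities [B1, B2]. This criterion fails for general tuples; see [DKMV], and [DoM] for recent results in dimension three. Orbit closure containment is known to be NP-hard for tensors [BILPS]. I know of no earlier hardness result for quiver representations.

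### New results

An *arithmetic algorithm* is deterministic and uses field operations and zero tests, each at unit cost. Polynomial bounds are in $n+m$.

**Theorem 1 (rational classification).**

(a) Over every field $k$, a polynomial arithmetic algorithm computes from $X\in M_n(k)^m$ a list $I(X)$ of elements of $k$ such that $I(X)=I(X')$ if and only if $X$ and $X'$ are similar.

(b) Let $k$ be perfect, and allow $p$-th roots in characteristic $p$. The algorithm also computes a basis $d(X)=(d_1,\dots,d_r)$ of a semisimple algebra $D\subseteq M_n(k)$ containing all the $X_i$. If $X$ and $X'$ are similar, then so are the enlarged tuples $(X,d(X))$ and $(X',d(X'))$. The commutant of $D$ is a complement to the radical in the commutant of $X$.

Part (b) reduces the classification of all tuples to that of semisimple tuples of the same matrix size.

**Theorem 2 (one polynomial suffices).** Let $k$ be infinite and perfect. Fix $n^2$ distinct constants in $k$, and allow $p$-th roots. In polynomially many operations one can compute $f\in k[t]$, of degree at most $n$, that depends only on the class of $X$. Given its roots in an order depending only on $f$, polynomially many further operations give a canonical form
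$$\bigoplus_\lambda B_\lambda^{\oplus\mu_\lambda}$$
of $X$ over $\bar k$, and a transforming matrix. Here $\lambda$ runs over some of the roots, and $B_\lambda$ is indecomposable over $\bar k$ with entries in $k(\lambda)$.

For a single matrix, the Frobenius form avoids roots altogether. For two matrices there is an obstruction.

**Theorem 3.** Suppose a polynomial-time algorithm assigns to every pair of $2\times2$ integer matrices a similar rational pair that depends only on the $GL_2(\mathbb Q)$-class. Then squarefree integers can be factored in expected polynomial time.

For a fixed quiver $Q$, let $\mathrm{DEG}(Q)$ be the problem of deciding whether $M$ degenerates to $N$, where both are given by rational matrices. Let $\mathrm{APS}_d$ be the following problem: given rational polynomials of degree at most $d$, is there a sequence of complex points along which they all tend to zero? This is the bounded-degree case of approximate polynomial satisfiability [GSS].

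**Theorem 4 (dichotomy).** Let $Q$ be a connected quiver.

(a) If $Q$ is tame, then $\mathrm{DEG}(Q)$ is in P.

(b) If $Q$ is wild, then $\mathrm{DEG}(Q)$ is polynomial-time many-one equivalent to $\mathrm{APS}_d$ for every fixed $d\ge2$. In particular it is NP-hard. Border rank and orbit closure containment for tensors of any fixed order reduce to it.

Part (b) includes pairs of matrices under similarity and triples under left-right equivalence.

By the theorem of Riedtmann and Zwara [Z], $M$ degenerates to $N$ if and only if there is an exact sequence
$$0\to Z\to Z\oplus M\to N\to0$$
with $Z$ finite-dimensional. The complexity of such sequences was studied in [ARZ]. Our reduction shows unconditionally that they can be exponentially large.

**Corollary 5.** For every $r\ge1$, some generalized Kronecker quiver has a degeneration in dimension vector $(r+2,r+2)$ for which every such $Z$ has dimension at least $2^r$.

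To my knowledge, Theorems 1–3, Theorem 4(b) and Corollary 5 are new. Theorem 4(a) is an algorithmic consequence of Bongartz's theorem.

Theorems 3 and 4 concern bit complexity. Theorems 1 and 2 count exact field operations. Over finite fields, Theorem 1 therefore gives polynomial bit complexity. Over $\mathbb Q$ I do not prove a polynomial bound on the lengths of the numbers, and I make no claim of numerical stability.

## 2. Two lemmas

Until the last paragraph of Section 3, the field $k$ is perfect and $p$-th roots are allowed. Put $V=k^n$. All subalgebras contain the identity.

An ordered list of matrices determines a *standard basis* of the algebra it generates. Start with the identity, multiply the basis elements found so far by the generators in a fixed order, and keep each product that enlarges the span. This takes polynomially many operations and commutes with simultaneous conjugation of the list.

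The first lemma is due to Cohen, Ivanyos and Wales [CIW]. We include the proof to show which operations it needs.

**Lemma 6.** The radical of a subalgebra $D\subseteq M_n(k)$ can be computed in polynomially many operations. Roots are needed only in characteristic $0<p\le n$, and they are $p$-th roots.

*Proof.* Since $k$ is perfect, the radical commutes with extension to $\bar k$. Let $S$ range over the simple modules over $\bar k$, and let $\mu_S\ge1$ be their composition multiplicities in $V$. In characteristic $0$ or $p>n$, the radical is the kernel of the form $\operatorname{tr}(ab)=\sum\mu_S\operatorname{tr}(ab|S)$.

Otherwise let $J_i$ be the ideal of elements that kill every $S$ with $p^i\nmid\mu_S$. Then $J_0=D$, and $J_i$ is the radical once $p^i>n$. For $a\in J_i$, the coefficient of $t^{p^i}$ in $\det(1+ta)$ is $\tau_i(a)^{p^i}$, where
$$\tau_i(a)=\sum_{p^i\mid\mu_S}\frac{\mu_S}{p^i}\operatorname{tr}(a|S).$$
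Thus $\tau_i$ is a computable linear form, and
$$J_{i+1}=\{a\in J_i:\tau_i(ab)=0\text{ for all }b\in D\}.$$
These are linear equations over $k$. ∎

The second lemma replaces the computation of eigenvalues. It chooses a complement to a subspace in a way that commutes with conjugation, without decomposing any algebra.

**Lemma 7.** Let $D\subseteq M_n(k)$ be semisimple, with basis $d_1,\dots,d_r$ and commutant $C$. Let $T\subseteq M_n(k)$ be a subspace with $CTC\subseteq T$. In polynomially many operations one can compute scalars $c_{\alpha\beta}$ such that
$$\Pi(w)=\sum_{\alpha,\beta}c_{\alpha\beta}\,d_\alpha w d_\beta$$
is a projection of $M_n(k)$ onto $T$. The scalars are unchanged when the $d_\alpha$ and $T$ are conjugated by the same matrix.

*Proof.* The algebra $C$ is semisimple, and its commutant is $D$. Since $k$ is perfect, $C\otimes C^{\rm op}$ is semisimple. Hence some projection onto $T$ commutes with left and right multiplication by $C$.

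In $\operatorname{End}_k(M_n(k))=M_n(k)\otimes M_n(k)^{\rm op}$, the commutant of $C\otimes C^{\rm op}$ is $D\otimes D^{\rm op}$. So suitable scalars exist.

The conditions $\Pi(M_n(k))\subseteq T$ and $\Pi|_T=\mathrm{id}$ are linear equations in at most $n^4$ unknowns. Their solution set is unchanged by simultaneous conjugation. Choose the solution whose free variables in reduced echelon form are zero. ∎

## 3. Proof of Theorem 1

The order of elimination follows Belitskii [Be]. The use of radicals to find characteristic subspaces appears in [QS]. The new ingredient is the normalization of each block by Lemma 7.

### 3.1 Notation

The algorithm maintains a tuple $Z$ similar to $X$, and a decomposition $V=V_1\oplus\dots\oplus V_t$ into consecutive nonzero coordinate blocks. Initially $Z=X$ and $t=1$. Let $e_a$ be the projection onto $V_a$, and let $\mathfrak u$ be the space of strictly upper block triangular matrices.

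Order the positions $(i,a,b)$ by increasing $b-a$, breaking ties lexicographically. If the $j$-th position is $(i,a,b)$, write $Z[j]=e_aZ_ie_b$. Let $W_j$ be the space of tuples whose first $j$ blocks vanish. Products and commutators of a matrix with a tuple are taken componentwise.

Multiplication by a block diagonal matrix preserves $W_j$. Multiplication by an element of $\mathfrak u$ strictly increases $b-a$, so
$$\mathfrak uW_{j-1}+W_{j-1}\mathfrak u\subseteq W_j.\tag{1}$$
Define
$$\mathfrak a_j=\{s\in\mathfrak u:[s,Z]\in W_{j-1}\},\qquad T_j=\{[s,Z][j]:s\in\mathfrak a_j\}.$$
By (1), both spaces depend only on the first $j-1$ blocks of $Z$.

For $s\in\mathfrak u$ we have
$$(1+s)Z(1+s)^{-1}-Z=[s,Z](1+s)^{-1}.\tag{2}$$
By (1) and (2), conjugation by $1+s$ preserves the first $j-1$ blocks exactly when $s\in\mathfrak a_j$. In that case it adds $[s,Z][j]$ to the $j$-th block.

### 3.2 The algorithm

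A *pass* starts with the list $\mathcal G=(e_1,\dots,e_t)$. For $j=1,\dots,mt^2$ it performs three steps.

1. Compute the standard basis of the algebra $D$ generated by $\mathcal G$, and the projection $\Pi$ onto $T_j$ from Lemma 7. Choose any $s\in\mathfrak a_j$ with $[s,Z][j]=-\Pi(Z[j])$, and conjugate $Z$ by $1+s$. The new $j$-th block is $B=(1-\Pi)(Z[j])$.
2. Regard $B$ as a map $V_b\to V_a$. If it is neither zero nor bijective, *refine* by its kernel if that is nonzero, and otherwise by its image. If it is bijective, append $B$ and its inverse $V_a\to V_b$, both extended by zero, to $\mathcal G$.
3. Compute the radical $J$ of the algebra now generated by $\mathcal G$. If $J\ne0$, refine by $JV\cap V_c$, for the first $c$ such that this is a nonzero proper subspace of $V_c$.

To refine by $F\subset V_c$, change the basis of $V_c$ so that its first vectors span $F$. Split $V_c$ accordingly and start a new pass.

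When a pass ends without refinement, output the standard basis of the algebra generated by $\mathcal G$, transported back to the original coordinates.

**Step 1 is well defined.** The algebra $D$ is semisimple at the start of a pass, and step 3 keeps it so. Its commutant $C$ is block diagonal and commutes with the first $j-1$ blocks of $Z$.

Let $Z^\circ$ consist of those blocks, with zeros elsewhere. For $s\in\mathfrak u$ and $c,c'\in C$ we have $csc'\in\mathfrak u$, and
$$[s,Z]\equiv[s,Z^\circ]\pmod{W_j},\qquad[csc',Z^\circ]=c[s,Z^\circ]c'.$$
Hence $CT_jC\subseteq T_j$, and Lemma 7 applies.

**Step 3 is well defined.** The submodule $JV$ is the direct sum of its intersections with the $V_c$. Suppose it is a sum of whole blocks. Every generator joining two blocks is accompanied by its inverse, so the sum $V'$ of the other blocks is also a submodule. Then $JV'\subseteq V'\cap JV=0$, which gives $JV=J^2V$. Since $J$ is nilpotent, $J=0$.

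Each refinement increases $t$, so there are at most $n$ passes. The total number of operations is therefore polynomial. The final algebra is semisimple, and it contains each $Z_i$ because it contains all the blocks.

### 3.3 Comparing two runs

Run the algorithm on $X$ and on $X'=gXg^{-1}$, marking the second run with primes. Carry $g$ through the changes of basis in both runs. At every moment this gives a matrix $h$ with $Z'=hZh^{-1}$.

**Claim.** The two runs make the same decisions and have the same block sizes. The matrix $h$ is upper block triangular, and its block diagonal part $\ell$ is constant during a pass. After step 1 at position $j$,
$$Z'\equiv\ell Z\ell^{-1}\pmod{W_j}.\tag{3}$$

*Proof.* At the start $t=1$, so $h$ is block triangular. At the start of any pass, (3) is vacuous for $j=0$.

Assume the claim up to position $j-1$. Write $h=(1+s_0)\ell$ with $s_0\in\mathfrak u$, and put $Y=\ell Z\ell^{-1}$. The tuples $Y$ and $Z'=(1+s_0)Y(1+s_0)^{-1}$ have the same first $j-1$ blocks. Therefore
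$$\mathcal G'=\ell\mathcal G\ell^{-1},\qquad T_j'=\ell T_j\ell^{-1},\qquad\Pi'(\ell w\ell^{-1})=\ell\,\Pi(w)\,\ell^{-1},$$
the last equality by Lemma 7.

By (2) applied to $Y$, we have $Z'[j]-Y[j]\in T_j'$. Since $1-\Pi'$ kills $T_j'$,
$$B'=(1-\Pi')(Z'[j])=(1-\Pi')(Y[j])=\ell B\ell^{-1}.$$
Step 1 multiplies $h$ on both sides by block unitriangular matrices, so it does not change $\ell$. This proves (3).

Steps 2 and 3 now make the same decisions in both runs. If they refine, the two subspaces satisfy $F'=\ell F$. So the new $h$ is upper block triangular for the refined decomposition. ∎

At the end of the last pass, $Z'=\ell Z\ell^{-1}$ and $d'_\alpha=\ell d_\alpha\ell^{-1}$. Thus the enlarged tuples are similar.

Let $E$ be the commutant of the final $Z$, so that $C\subseteq E$. Compare a run with itself, taking for $g$ any automorphism of $X$. The claim shows that every unit of $E$ is upper block triangular with diagonal part in $C$.

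The run is also a valid run over $\bar k$, where $E$ is spanned by its units. Hence
$$E=C\oplus(E\cap\mathfrak u).$$
Here $C$ is semisimple and $E\cap\mathfrak u$ is a nilpotent ideal, so the latter is the radical. This proves (b).

### 3.4 The invariant

Let $I(X)$ consist of:

- the structure constants of $D$ in the basis $d_\alpha$;
- the coordinates of the $X_i$ in this basis;
- the characteristic polynomials of the $d_\alpha$.

By (b), similar tuples have the same invariant.

Conversely, suppose $I(X)=I(X')$. Then $d_\alpha\mapsto d'_\alpha$ is an algebra isomorphism taking $X_i$ to $X'_i$. This gives two $D$-module structures on $k^n$. Over $\bar k$, let $\nu_S$ be the difference of the two multiplicities of the simple module $S$. For every $\alpha$,
$$\prod_S\det(1+td_\alpha|S)^{\nu_S}=1.$$

Suppose some $\nu_S$ is nonzero. In characteristic $p$, the identity survives division of all the $\nu_S$ by their largest common power of $p$. So we may assume that some $\nu_S$ is nonzero in $k$. The coefficient of $t$ gives $\sum_S\nu_S\operatorname{tr}(d_\alpha|S)=0$ for every $\alpha$. This contradicts the linear independence of irreducible characters.

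So the modules are isomorphic over $\bar k$. By the Noether–Deuring theorem, $X$ and $X'$ are similar over $k$.

Finally, let $k$ be arbitrary, and run the algorithm over its perfect closure. If roots occur, then $p\le n$. Store $a^{1/p^e}$ as the pair $(a,e)$ with $a\in k$. All exponents $e$ are bounded by a fixed polynomial $e_0(n,m)$. To operate on two pairs, first equalize their exponents by repeated $p$-th powering. At the end, output the $p^{e_0}$-th powers of the entries of the invariant. This takes polynomially many operations in $k$ and no roots. Noether–Deuring again descends similarity to $k$, which proves (a). ∎

## 4. Proof of Theorem 2

We compute in the abstract algebra $D$ specified by $I(X)$, making every choice by a fixed rule. All results then depend only on the class of $X$. Over a perfect field, Jordan decompositions can be computed in polynomially many operations, using squarefree parts and Newton iteration.

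We first find a semisimple element $z\in D$ whose centralizer $H$ in $D$ equals $k[z]$. This is the familiar construction of a splitting element. Start with $z=1$. If $H\ne k[z]$, we find a semisimple $y\in H\setminus k[z]$ as follows.

Take the Jordan decompositions of a basis of $H$. If some semisimple part lies outside $k[z]$, use it. Otherwise the nilpotent parts $\nu_\alpha$ span $H$ modulo $k[z]$.

In that case, choose a matrix factor of the semisimple algebra $H\otimes\bar k$ on which some $\nu_\alpha$ is nonzero. On this factor $z$ is scalar, so the $\nu_\beta$ and $1$ span the factor. Since $\operatorname{tr}\nu_\alpha=0$ there, some $\beta$ has $\operatorname{tr}(\nu_\alpha\nu_\beta)\ne0$. On this factor, $\nu_\alpha\nu_\beta$ is singular and not nilpotent. Its semisimple part is therefore not scalar there, and lies outside $k[z]$. Testing all such products finds $y$.

The commuting pair $(z,y)$ has more joint eigenspaces than $z$ has eigenspaces, and it has at most $n$ of them. For all but $\binom n2$ scalars $c$, the element $z+cy$ separates them. So one of our constants gives a semisimple element with a minimal polynomial of larger degree. Replace $z$ by it. After at most $n$ rounds, $H=k[z]$.

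Let $f$ be the minimal polynomial of $z$, and put $\bar D=D\otimes\bar k$. For each root $\lambda$, let $\epsilon_\lambda\in k(\lambda)[z]$ be the spectral idempotent. We have
$$\bigoplus_\lambda\epsilon_\lambda\bar D\epsilon_\lambda=H\otimes\bar k=\bar k[z].$$
Hence each $\epsilon_\lambda$ is primitive. The modules $\bar D\epsilon_\lambda$ are simple, and every simple module occurs among them. Two of them are isomorphic exactly when $\epsilon_\lambda\bar D\epsilon_{\lambda'}\ne0$. Keep the first root from each class.

In $\bar D\epsilon_\lambda$, take the lexicographically first basis among the $d_\alpha\epsilon_\lambda$. Let $B_\lambda$ be the tuple of matrices of left multiplication by the $X_i$. Its entries lie in $k(\lambda)$. Its multiplicity in $V$ is $\mu_\lambda=\operatorname{rank}\epsilon_\lambda$, which depends only on the class by Theorem 1(b).

Let $v$ run through a basis of the image of $\epsilon_\lambda$. The maps $d\epsilon_\lambda\mapsto dv$ together give the transforming matrix.

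Finally, a projection onto a simple $\bar D$-summand is a primitive idempotent of $C\otimes\bar k$. By Theorem 1(b) over $\bar k$, it remains primitive in the commutant of $X$. So $B_\lambda$ is indecomposable. ∎

**Remark.** The degree $n$ is optimal in the following sense. Two generic $n\times n$ matrices generate a central division algebra of degree $n$ over their field $K$ of rational invariants [P]. If a similar pair has entries in a finite extension of $K$, that extension splits the algebra. Its degree is therefore divisible by $n$.

## 5. Proof of Theorem 3

That canonical representatives can reveal factors goes back to Rabin's square-root argument; see [FG]. Here a canonical form is used to break an Atkin–Lehner symmetry.

Let $N$ be squarefree and composite. For a positive multiple $B$ of $N$, let $\Omega_B$ be the set of *samples* $(L,X)$ such that:

- $L\subset\mathbb Z^2$ is a sublattice of index $N$;
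- $X$ is a pair of integer matrices preserving $L$, with entries in $[-B,B)$.

For each $L$ there are exactly $(2B)^8/N^2$ choices of $X$.

We can sample uniformly from $\Omega_B$ in expected polynomial time without factoring $N$. Choose $g\in GL_2(\mathbb Z/N)$ at random, and let $L$ be generated by its first column and $N\mathbb Z^2$. Conjugate a random upper triangular pair modulo $N$ by $g$, and lift the entries at random.

Suppose the two matrices of $X$ do not commute. Then their commutant is $\mathbb Q$. So a matrix $S$ that conjugates $X$ to its canonical form is unique up to a scalar. We find an integral $S$ by linear algebra. The parities of the valuations $v_q(\det S)$, for primes $q\mid N$, depend only on $X$.

Call such a sample *good* if these parities are not all equal. A good sample splits $N$: divide $\det S$ by $N$ as often as possible, then take the gcd with $N$. It remains to show that an absolute positive fraction of $\Omega_{201N}$ is good.

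Fix a prime $p\mid N$, and put
$$L_p=L+p\mathbb Z^2,\qquad L^p=L+(N/p)\mathbb Z^2,$$
so that $L=L_p\cap L^p$. For uniform $L$, the lattice $L_p$ is uniform among the $p+1$ lattices of index $p$.

A nonzero integer vector of length less than $\sqrt p/4$ lies in exactly one of these lattices. Up to sign there are fewer than $p/4$ such vectors. So for at least three quarters of all $L$, the lattice $L_p$ contains none of them. Gauss reduction then gives a basis of $L_p$ whose lengths are at most $(2/\sqrt3)\cdot4\sqrt p<5\sqrt p$. Let $W$ be its matrix, so that $\det W=\pm p$.

Let $\Omega^0\subseteq\Omega_{2N}$ consist of the noncommuting samples with such an $L$. Within a residue class modulo $N$, each entry of $X$ takes four values. An entry of the commutator is a nonzero quadratic polynomial. By the Schwartz–Zippel lemma, at least half of each class is noncommuting. Hence $|\Omega^0|\ge\frac38|\Omega_{2N}|$.

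On $\Omega^0$ define
$$\Phi(L,X)=(L',X')=\bigl(W^{-1}(p\mathbb Z^2\cap L^p),\ W^{-1}XW\bigr).$$
The lattice $p\mathbb Z^2\cap L^p$ is $X$-stable and has index $N$ in $L_p$. The entries of $X'$ are integers of absolute value at most $200N$. So $\Phi$ maps into $\Omega_{201N}$.

The pairs $X$ and $X'$ have the same canonical form, and we may take $S'=SW$. This changes the parity at $p$ and at no other prime. Since $N$ has at least two prime factors, at least one of $(L,X)$ and $\Phi(L,X)$ is good.

The fibers of $\Phi$ are bounded. Indeed, $pW^{-1}$ is a basis matrix of $L'+p\mathbb Z^2$, with entries less than $5\sqrt p$ in absolute value. Two such basis matrices differ by an integer matrix with entries at most $50$ in absolute value. So $L'$ leaves at most $101^4$ possibilities for $W$. Given $W$, we recover
$$X=WX'W^{-1},\qquad L_p=W\mathbb Z^2,\qquad L^p=WL'+(N/p)\mathbb Z^2.$$

Therefore $\Omega_{201N}$ contains at least $|\Omega^0|/(1+101^4)$ good samples. Since $|\Omega_{201N}|/|\Omega_{2N}|$ is an absolute constant, this is an absolute positive fraction. Repeated splitting factors $N$. ∎

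## 6. Degenerations of wild quivers

We prove Theorem 4(b) by a cycle of reductions.

### 6.1 From degeneration to polynomial systems

Introduce square matrices of variables $P_v,R_v$ at each vertex $v$. Consider the entries of
$$P_vR_v-I\quad\text{and}\quad P_vM_\alpha R_u-N_\alpha\quad(\alpha:u\to v).$$
If $M$ degenerates to $N$, these tend to zero along a sequence with $R_v=P_v^{-1}$. Conversely, if they tend to zero, the $P_v$ are eventually invertible, and
$$P_vM_\alpha P_u^{-1}=(P_vM_\alpha R_u)(P_uR_u)^{-1}\to N_\alpha.$$
So $\mathrm{DEG}(Q)$ reduces to $\mathrm{APS}_3$.

### 6.2 From polynomial systems to bilinear systems

Let BIL be the following special case of $\mathrm{APS}_2$. Given rational matrices $A_i$ of a common size and rational numbers $\beta_i$, is there a sequence of complex vectors $u,w$ with $u^TA_iw\to\beta_i$ for all $i$?

**Lemma 8.** For fixed $d\ge2$, the problem $\mathrm{APS}_d$ reduces to BIL.

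*Proof.* Let the input be $f_i\in\mathbb Q[x_1,\dots,x_r]$. Take $w\in\mathbb C^{r+1}$, with indices $0,\dots,r$, and $u\in(\mathbb C^{r+1})^{\otimes(d-1)}$. Put $\Theta=u\otimes w$. Choose rational linear forms $F_i$ with
$$F_i(x^{\otimes d})=x_0^d\,f_i(x_1/x_0,\dots,x_r/x_0).$$
Let $\sigma_j$ exchange the $j$-th and the last tensor index. Impose the bilinear conditions
$$\Theta-\sigma_j\Theta\to0\ \ (1\le j<d),\qquad\Theta_{0\dots0}\to1,\qquad F_i(\Theta)\to0.\tag{4}$$
An approximate solution of the $f_i$ gives one of (4), by taking $x_0=1$, $w=x$ and $u=x^{\otimes(d-1)}$.

For the converse, $\Theta$ may be unbounded, so we need an absolute error estimate. Suppose all entries of each $\Theta-\sigma_j\Theta$ have modulus at most $\varepsilon$. Rescale $u$ and $w$, keeping $\Theta$ fixed, so that $w_b=1$ for some $b$ and $|w_a|\le1$ for all $a$. Then, in every index position,
$$|u_{\dots a\dots}-w_a\,u_{\dots b\dots}|\le\varepsilon.$$
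Replace the $d-1$ indices of $u$ by $b$, one at a time. This shows that every entry of $\Theta-u_{b\dots b}\,w^{\otimes d}$ has modulus at most $(d-1)\varepsilon$. Absorbing a $d$-th root of $u_{b\dots b}$ into $w$, we obtain vectors $x$ with
$$\Theta-x^{\otimes d}\to0.\tag{5}$$
Now (4) gives $x_0^d\to1$ and $f_i(x_1/x_0,\dots,x_r/x_0)\to0$. ∎

In particular, BIL and all the problems $\mathrm{APS}_d$ with $d\ge2$ are equivalent.

### 6.3 From bilinear systems to Kronecker quivers

Let $K_s$ be the quiver with $s$ parallel arrows. Its isomorphisms act by $(A_i)\mapsto(PA_iR)$. Let $E_{11}$ be the matrix unit of the same size as the $A_i$.

**Lemma 9.** The BIL instance $(A_i,\beta_i)_{i\le s}$ is solvable if and only if $(A_i)$ degenerates to $(\beta_iE_{11})$.

*Proof.* Given a degeneration, let $u^T$ be the first row of $P$ and let $w$ be the first column of $R$.

Conversely, invertible matrices are dense, so the orbit closure contains $(PA_iR)$ for all square $P$ and $R$. Take $P$ with first row $u^T$ and $R$ with first column $w$, and zeros elsewhere. Then $PA_iR=(u^TA_iw)E_{11}\to\beta_iE_{11}$. ∎

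### 6.4 From Kronecker quivers to a fixed wild quiver

Extension by zero from a subquiver preserves and reflects degenerations. So does transposition, which reverses all arrows. We also need the following instance of the standard reduction to a stabilizer.

Let $\alpha:u\to v$ be an arrow of a quiver $\Delta$. Let $B_1,\dots,B_q$ be representations of $\Delta\setminus\alpha$ with
$$\operatorname{End}B_i=\mathbb C,\qquad\operatorname{Hom}(B_i,B_j)=0\quad(i\ne j).\tag{6}$$
Let $\Delta'$ have vertices $1,\dots,q$, and $\dim B_i(u)\cdot\dim B_j(v)$ arrows from $i$ to $j$.

A representation $Y$ of $\Delta'$ defines a representation $\Psi(Y)$ of $\Delta$. Away from $\alpha$ it is $\bigoplus_iB_i\otimes Y(i)$. The arrow $\alpha$ acts by the block matrix whose blocks are the matrices of $Y$.

**Lemma 10.** Let $Y$ and $Y'$ have the same dimension vector. Then $Y$ degenerates to $Y'$ if and only if $\Psi(Y)$ degenerates to $\Psi(Y')$.

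*Proof.* Both $\Psi(Y)$ and $\Psi(Y')$ have the same restriction $R$ to $\Delta\setminus\alpha$. By (6), its stabilizer is $\prod_iGL(Y(i))$. This group acts on the matrix of $\alpha$ by base change for $\Delta'$, which gives the forward implication.

Suppose $g_\nu\Psi(Y)\to\Psi(Y')$. Then $g_\nu R\to R$. The orbit map of a complex algebraic group is open onto the orbit in the Euclidean topology. So there are $h_\nu\to1$ with $h_\nu R=g_\nu R$. The elements $h_\nu^{-1}g_\nu$ stabilize $R$, and $h_\nu^{-1}g_\nu\Psi(Y)\to\Psi(Y')$. ∎

We apply the lemma twice.

**From $K_s$ to a star.** Let $\Delta$ be the star with $s+2$ leaves and all arrows pointing to the center. Let $\alpha$ be the last arrow, and let $B_1$ be the simple representation at the last leaf.

Let $B_2$ have $\mathbb C^s$ at the center and zero at the last leaf. At the other leaves put the lines spanned by the $s$ coordinate vectors and by their sum. Then (6) holds, and $\Delta'=K_s$. By transposition we can equally use the star with all arrows pointing outward.

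**From a star to $Q$.** A connected wild quiver $Q$ contains a Euclidean subquiver $Q_0$, and an arrow $\alpha\notin Q_0$ with at least one endpoint in $Q_0$.

The simple homogeneous regular representations of $Q_0$ include a one-parameter family whose matrix entries are rational polynomials in the parameter [DR, CB]. Apart from finitely many parameter values, its members satisfy (6), and they are nonzero at every vertex of $Q_0$. For an oriented cycle, take all spaces one-dimensional, with one arrow equal to the parameter and the others equal to $1$.

Choose $s+3$ members with small integer parameters, and extend them by zero to $Q\setminus\alpha$.

- If both ends of $\alpha$ lie in $Q_0$, the resulting quiver $Q'$ has an arrow from every vertex to every vertex.
- Otherwise, add the simple representation at the end of $\alpha$ outside $Q_0$. Its vertex in $Q'$ is joined to every other vertex, and these arrows all point toward it or all point away from it.

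In either case $Q'$ contains one of the two stars. All these constructions take polynomial time. So BIL reduces to $\mathrm{DEG}(Q)$, which proves the equivalence in Theorem 4(b).

For NP-hardness, adjoin the polynomials $x_i^2-x_i$ to a system of integer linear equations. Approximate solutions are then bounded. They exist exactly when the system has a $0$–$1$ solution, which is NP-hard to decide.

Finally, consider tensors of order $d$. Those of border rank at most $\rho$ form the closure of the image of an explicit map of degree $d$. So does the orbit closure of a tensor under a product of general linear groups, since singular matrices may be allowed. Both membership problems are thus instances of $\mathrm{APS}_d$. ∎

### 6.5 Proof of Corollary 5

Apply Lemmas 8 and 9, with $d=2$, to the polynomials
$$y,\qquad x_1y-1,\qquad x_{j+1}-x_j^2\quad(1\le j<r).$$
They are approximately solvable. We obtain a degeneration from $M=(A_i)$ to $N=(\beta_iE_{11})$, in dimension vector $(r+2,r+2)$.

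Take an exact sequence as in the statement, with first map $(f,g):Z\to Z\oplus M$. At each vertex choose a vector space complement to its image, and identify these complements with $N$. For small $t$ they remain complements to the image of $(f+t,g)$. The cokernels form an analytic family $N_t$ with $N_0=N$.

For small $t\ne0$, the map
$$(z,m)\mapsto m-g(f+t)^{-1}z$$
induces an isomorphism $N_t\to M$. It has a pole of order at most $\dim Z$ at $t=0$. Its inverse is the natural map from $M$ to the cokernel, which is regular at $0$.

The proof of Lemma 9 therefore gives a meromorphic $\Theta(t)$ that satisfies (4) as $t\to0$ and has pole order at most $\dim Z$.

By (5) and the chosen polynomials, $\Theta_{01}\to\infty$ and $\Theta_{rr}/\Theta_{01}^{2^r}\to1$. So $\Theta_{01}$ has a pole, and $\Theta_{rr}$ has a pole of order at least $2^r$. Hence $\dim Z\ge2^r$. ∎

## 7. Degenerations of tame quivers

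We prove Theorem 4(a). If $Q$ is an oriented cycle, split one vertex into two. Join them by an arrow against the orientation, carrying the identity matrix in both $M$ and $N$. By the stabilizer argument of Lemma 10, this does not affect degeneration. So we may assume that $Q$ is acyclic.

Write $[U,Y]=\dim\operatorname{Hom}(U,Y)$. Bongartz [B1, B2] proved that, for equal dimension vectors, $M$ degenerates to $N$ if and only if
$$[U,M]\le[U,N]\quad\text{for every indecomposable }U.\tag{7}$$
A Dynkin quiver has finitely many indecomposables, all defined over $\mathbb Q$. In that case (7) is a fixed number of rank computations.

Let $Q$ be Euclidean, with null root $\delta$ and Euler form $\langle\ ,\ \rangle$. We use the following standard facts [DR, CB].

1. An indecomposable $U$ is regular exactly when $\langle\delta,\underline{\dim}\,U\rangle=0$. The nonregular indecomposables are determined by their dimension vectors, which form finitely many progressions $\rho+j\delta$, $j\ge0$.
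2. The regular indecomposables lie in uniserial categories called tubes. A tube of rank $e$ has $e$ simple objects, whose dimension vectors sum to $\delta$. An indecomposable in a tube is determined by its top and its length. At most three tubes have rank greater than one.
3. If $U$ and $Y$ lie in the same tube, then $[U,Y]$ is the number of nonzero quotients of $U$ in the tube that are isomorphic to subobjects of $Y$. For any other pair of indecomposables, $[U,Y]=\max(0,\langle\underline{\dim}\,U,\underline{\dim}\,Y\rangle)$.

Let $n$ be the total dimension. Chistov, Ivanyos and Karpinski [CIK] decompose a module given over a number field into indecomposables over $\overline{\mathbb Q}$ in polynomial time. Apply this to $M$ and $N$.

We locate each regular summand by computing its homomorphisms to the finitely many simple objects of the tubes of rank greater than one. The remaining regular summands are grouped into tubes by testing for nonzero homomorphisms between them.

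Arrange the test objects in progressions $U_j$ with $\underline{\dim}\,U_j=\rho+j\delta$, where $\rho$ is bounded in terms of $Q$. In a tube of rank $e$, do this by fixing the top and the length modulo $e$. All rank-one tubes that contain no summand give the same inequalities. So only $O(n)$ progressions need to be tested.

For each summand $Y$, fact 3 computes $[U_j,Y]$. This function of $j$ is affine for $j\ge cn$, where $c$ depends only on $Q$. Indeed, in a common tube it is constant once $U_j$ is at least as long as $Y$. Otherwise it equals $\max(0,a+bj)$ with integers $a=O(n)$ and $b$.

It therefore suffices, in each progression, to check (7) for $j\le cn+1$ and to compare the eventual slopes of the two sides. This takes polynomial time. ∎
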